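\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Leray norms by telescoping]{The Leray transform: exact norms from two telescoping sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edholm and Shelah determined the norm of the Leray transform on the hypersurfaces $\operatorname{Im}\zeta_2=|\zeta_1|^\gamma$ for several distinguished measures. Their treatment of the projectively invariant measure rests on a long Euler-Maclaurin analysis and on polynomial computations of high degree. We prove their theorem using one integral formula and two telescoping sums. A short additional argument recovers their monotonicity theorem and their polygamma inequalities. Every computation can be checked by hand.
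\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

On a convex domain $\Omega=\{\rho<0\}\subset\C^2$, the role of the planar Cauchy integral is played by the Leray transform
\[
\bm{L}f(z)=\frac{1}{(2\pi i)^2}\int_{\zeta\in b\Omega} f(\zeta)\,
\frac{\partial\rho(\zeta)\wedge\bar\partial\partial\rho(\zeta)}{\langle\partial\rho(\zeta),\zeta-z\rangle^2},\qquad z\in\Omega.
\]
Passing to boundary values turns $\bm{L}$ into an operator on functions on $b\Omega$. Barrett and Edholm \cite{BE} developed the $L^2$ theory of this operator on the model hypersurfaces
\[
M_\gamma=\{(\zeta_1,\zeta_2)\in\C^2:\operatorname{Im}\zeta_2=|\zeta_1|^\gamma\},\qquad\gamma>1,
\]
and Edholm and Shelah \cite{ES} went on to find its exact norm for a number of measures. This note gives a short proof of their result.

\subsection{Distinguished measures}

In the coordinates $(\zeta_1,\zeta_2)=(\alpha e^{i\theta},u+i\alpha^\gamma)$ on $M_\gamma$, put $\mu_d=\alpha^d\,d\alpha\wedge d\theta\wedge du$. This family contains Lebesgue measure $\mu_1$, the \emph{pairing measure} $\sigma=\mu_{\gamma-1}$ and the \emph{preferred measure} $\nu=\mu_{(\gamma+1)/3}$. The last two come from Barrett's theory of projective duality \cite{Bar}.

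\begin{theorem}[Edholm-Shelah \cite{ES}]\label{T:norms}
Let $\gamma>1$.
\begin{itemize}
\item[$(a)$] For $d\in(-1,3)$,
\[
\norm{\bm{L}}_{L^2(M_2,\mu_d)}=
\begin{cases}
\sqrt{\frac{\pi}{2}(1-d)\sec\big(\frac{d\pi}{2}\big)},& d\ne1,\\
1,& d=1.
\end{cases}
\]
\item[$(b)$] For Lebesgue measure,
\[
\norm{\bm{L}}_{L^2(M_\gamma,\mu_1)}=
\begin{cases}
(\gamma-1)^{\frac1\gamma-1}\sqrt{\frac{\pi}{4}(\gamma-2)\gamma\csc\big(\frac{2\pi}{\gamma}\big)},&\gamma\ne2,\\
1,&\gamma=2.
\end{cases}
\]
\item[$(c)$] For the pairing measure, $\displaystyle\norm{\bm{L}}_{L^2(M_\gamma,\sigma)}=\frac{\gamma}{2\sqrt{\gamma-1}}$.
\item[$(d)$] For the preferred measure, $\displaystyle\norm{\bm{L}}_{L^2(M_\gamma,\nu)}=\sqrt{\frac{\gamma}{2\sqrt{\gamma-1}}}$.
\end{itemize}
\end{theorem}

Part $(c)$ goes back to \cite{BE}. In \cite{ES}, parts $(b)$ and $(c)$ are obtained through the Bernstein-Widder theorem. Part $(d)$ is much harder there. Its proof uses the Euler-Maclaurin formula, sharp estimates for the root of a cubic, and a sign analysis of polynomials of degrees $16$ and $22$, supported by a Mathematica notebook. We know of no other published proof of $(d)$. Here it comes down to the positivity of $9r^2+14r+1$ for $r>0$.

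\subsection{The Leray symbol function}

Like \cite{ES}, we start from the Fourier decomposition of $\bm{L}$ in the variable $\theta$. The associated \emph{symbol function} is
\begin{equation}\label{E:J}
J(d,\gamma,k)=\frac{\Gamma(A)\Gamma(B)}{\Gamma(k+1)^2}\Big(\frac\gamma2\Big)^{2k+2}(\gamma-1)^{-B},
\qquad A=\frac{2k+1+d}{\gamma},\quad B=2k+2-A.
\end{equation}
Both $A$ and $B$ are positive when $k\ge0$ and $-1<d<2\gamma-1$.

\begin{proposition}[Barrett-Edholm {\cite[Sections 1 and 5]{BE}}]\label{P:BE}
Let $-1<d<2\gamma-1$. On $L^2(M_\gamma,\mu_d)$ the Leray transform is bounded, and it is an orthogonal direct sum of operators $\bm{L}_k$, $k=0,1,2,\dots$, with $\norm{\bm{L}_k}^2=J(d,\gamma,k)$. In particular,
\[
\norm{\bm{L}}^2_{L^2(M_\gamma,\mu_d)}=\sup_{k=0,1,2,\dots}J(d,\gamma,k).
\]
\end{proposition}

The problem solved in \cite{ES} is to evaluate this supremum. Apart from Proposition~\ref{P:BE}, we use only textbook facts about $\Gamma$ and $\psi=\Gamma'/\Gamma$. Among them are
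\begin{equation}\label{E:trigamma}
\psi'(z)=\sum_{j=0}^\infty\frac1{(z+j)^2}=\int_0^\infty\frac{te^{-zt}}{1-e^{-t}}\,dt,\qquad z>0,
\end{equation}
and $\psi'(z)=z^{-1}+\frac12z^{-2}+O(z^{-3})$ as $z\to\infty$; see \cite[Section 6.4]{AS}.

\subsection{Monotonicity and polygamma inequalities}

In \cite{ES}, Theorem~\ref{T:norms} is deduced from the next two results. Our proof does not need them, but we give short proofs of both.

\begin{theorem}[Edholm-Shelah \cite{ES}]\label{T:mono}
Let $-1<d<2\gamma-1$. The sequence $J(d,\gamma,k)$, $k=0,1,2,\dots$, is
\begin{itemize}
\item[$(a)$] strictly decreasing if $\gamma=2$ and $d\ne1$;
\item[$(b)$] strictly decreasing if $\gamma\ne2$ and $d$ is not strictly between $1$ and $\gamma-1$;
\item[$(c)$] strictly increasing if $\gamma\ne2$ and $d=\frac{\gamma+1}3$.
\end{itemize}
In cases $(a)$ and $(b)$ it follows that $\norm{\bm{L}}^2_{L^2(M_\gamma,\mu_d)}=J(d,\gamma,0)$.
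\end{theorem}

\begin{theorem}[Edholm-Shelah \cite{ES}]\label{T:poly}
Let $\Phi(r,q)=2r\psi'(r+1-q)+r^2\psi''(r+1-q)$.
\begin{itemize}
\item[$(a)$] If $q\le0$ or $q\ge1$, then $\Phi(r,q)<1$ for $r>q$.
\item[$(b)$] $\Phi(r,\frac23)>1$ for $r>\frac23$.
\end{itemize}
\end{theorem}

\subsection{The method and earlier work}

We compare $J$ with its limit as $k\to\infty$, rather than comparing consecutive values of $J$. The logarithm of the quotient is the integral of a single function $F_a$ against a non-negative weight independent of $k$ (Lemma~\ref{L:formula}). For the preferred measure it is then enough to know the sign of $F_a$. The difficult part of \cite{ES} concerns the sign of its derivative.

Several ingredients come from \cite{ES}: the parameters $a$ and $x=2/\gamma$ used below, the idea of differentiating twice in $x$, and, up to a translation, the function $F_a$ and its Laplace representation \eqref{E:laplace}. The limit of $J$ was found in \cite{BE}.

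Bounding quotients of $\Gamma$-functions by means of the logarithmic convexity or concavity of $e^r\Gamma(r+a)r^{c-r-a}$ is an established technique; see Guo and Qi \cite{GQ}, and Merkle \cite{Mer} for related bounds. Our case is $c=\frac12$, $a=\frac13$, which lies outside the concavity range $c\ge a\ge\frac12$ of \cite{GQ}. Telescoping is a standard route to polygamma bounds, and we claim no priority for the two inequalities of Lemma~\ref{L:telescope} themselves. In Section~\ref{S:mono} we also use the classical argument behind the rule of signs for power series and Laplace integrals \cite[Part V]{PS}.

Section~\ref{S:formula} contains the integral formula, and Section~\ref{S:norms} completes the proof of Theorem~\ref{T:norms}. Theorems~\ref{T:mono} and~\ref{T:poly} are proved in Section~\ref{S:mono}.

\section{An integral formula for the symbol function}\label{S:formula}

Write $d=1+a(\gamma-2)$. The measures $\mu_1$, $\nu$ and $\sigma$ correspond to $a=0$, $\frac13$ and $1$. In these three cases $d$ lies between $1$ and $\gamma-1$, so Proposition~\ref{P:BE} applies. Set
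\[
n=k+1-a,\qquad x=\frac2\gamma,\qquad y=2-x,\qquad
\Lambda=\frac1{\sqrt{xy}}=\frac{\gamma}{2\sqrt{\gamma-1}}.
\]
Then $A=nx+a$, $B=ny+a$, $\gamma/2=1/x$ and $\gamma-1=y/x$. Hence \eqref{E:J} becomes
\begin{equation}\label{E:Jsym}
J(d,\gamma,k)=\frac{\Gamma(nx+a)\,\Gamma(ny+a)}{\Gamma(n+a)^2\;x^{nx+a}\,y^{ny+a}}.
\end{equation}
The points $x$ and $y$ are $1\pm\beta$, where $\beta=|\gamma-2|/\gamma\in[0,1)$. Define
\[
F_a(r)=r^2\psi'(r+a)-r+a-\tfrac12,\qquad r>-a.
\]
The expansion of $\psi'$ at infinity shows that $F_a(r)\to0$ as $r\to\infty$.

\begin{lemma}\label{L:formula}
If $d=1+a(\gamma-2)\in(-1,2\gamma-1)$ and $k\ge0$, then
\begin{equation}\label{E:formula}
\log\frac{J(d,\gamma,k)}{\Lambda}=\int_{1-\beta}^{1+\beta}\frac{\beta-|s-1|}{s^2}\,F_a(ns)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The affine function $ns+a$ is positive at $s=x$ and $s=y$, hence on all of $[1-\beta,1+\beta]$. There we put
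\[
G(s)=\log\Gamma(ns+a)-\big(ns+a-\tfrac12\big)\log s.
\]
By \eqref{E:Jsym}, the left side of \eqref{E:formula} is $G(1+\beta)+G(1-\beta)-2G(1)$. By Taylor's formula this equals $\int_{1-\beta}^{1+\beta}(\beta-|s-1|)\,G''(s)\,ds$. Finally,
\[
G''(s)=n^2\psi'(ns+a)-\frac ns+\frac{a-\frac12}{s^2}=\frac{F_a(ns)}{s^2}.\qedhere
\]
\end{proof}

\section{Norm computations}\label{S:norms}

\subsection{Two telescoping sums}

\begin{lemma}\label{L:telescope}
For $r>0$ we have
\[
\mathrm{(i)}\quad F_0'(r)=F_1'(r)<0,\qquad\qquad\mathrm{(ii)}\quad F_{1/3}(r)<0.
\]
\end{lemma}

\begin{proof}
(i) Since $\psi'(r)=\psi'(r+1)+r^{-2}$, we have $F_0(r)=F_1(r)$. Let $w_j=\frac{j(j+1)}{(r+j)(r+j+1)}$, so that $w_0=0$ and $w_j\to1$. Differentiating the series in \eqref{E:trigamma} gives
\[
F_1'(r)+1=\sum_{j=1}^\infty\frac{2rj}{(r+j)^3}
<\sum_{j=1}^\infty\frac{2rj}{(r+j-1)(r+j)(r+j+1)}
=\sum_{j=1}^\infty(w_j-w_{j-1})=1.
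\]

(ii) Let $T(r)=\frac1r+\frac1{6r^2}$. Then
\[
T(r)-T(r+1)-\frac1{(r+\frac13)^2}
=\frac{6r^2+8r+1}{6r^2(r+1)^2}-\frac9{(3r+1)^2}
=\frac{9r^2+14r+1}{6r^2(r+1)^2(3r+1)^2}>0.
\]
Summing over $r,r+1,r+2,\dots$ yields $T(r)>\psi'(r+\frac13)$. Multiplying by $r^2$ gives (ii).
\end{proof}

\subsection{Consequences for the Leray transform}

\begin{proof}[Proof of Theorem~\ref{T:norms}]
By Proposition~\ref{P:BE}, we must find $\sup_kJ(d,\gamma,k)$ in each case.

$(d)$ Here $a=\frac13$ and $n=k+\frac23>0$. By Lemma~\ref{L:telescope}(ii), the integral in \eqref{E:formula} is at most $0$. It tends to $0$ as $k\to\infty$, because $F_{1/3}(ns)\to0$ uniformly for $s\ge1-\beta$. Thus the supremum is $\Lambda$.

$(b)$ and $(c)$ Here $a=0$ and $n=k+1$, or $a=1$ and $n=k$. By Lemma~\ref{L:telescope}(i) and the continuity of $F_1$ at $0$, the integrand in \eqref{E:formula} is non-increasing in $k$. The supremum is therefore attained at $k=0$. From \eqref{E:J} we get $J(\gamma-1,\gamma,0)=\Lambda^2$, which proves $(c)$, and
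\[
J(1,\gamma,0)=\Gamma(x)\Gamma(2-x)\,\frac{\gamma^2}4\,(\gamma-1)^{\frac2\gamma-2}.
\]
This equals $1$ if $\gamma=2$. Otherwise the reflection formula gives
$\Gamma(x)\Gamma(2-x)=\frac{\gamma-2}\gamma\,\pi\csc\frac{2\pi}\gamma$, and $(b)$ follows.

$(a)$ Put $b=\frac{1-d}2\in(-1,1)$. Then $J(d,2,k)=\Gamma(k+1-b)\Gamma(k+1+b)/\Gamma(k+1)^2$, so
\begin{equation}\label{E:heis}
\frac{J(d,2,k+1)}{J(d,2,k)}=1-\frac{b^2}{(k+1)^2}\le1.
\end{equation}
The supremum is $\Gamma(1-b)\Gamma(1+b)$. This equals $1$ if $d=1$, and $\pi b\csc(\pi b)=\frac\pi2(1-d)\sec\frac{d\pi}2$ otherwise.
\end{proof}

\begin{remark}
The proof of $(d)$ applies to a whole interval of measures. With $T(r)=\frac1r+(\frac12-a)\frac1{r^2}$, one finds
\[
T(r)-T(r+1)-\frac1{(r+a)^2}
=\frac{(3a-3a^2-\frac12)r^2+a(1-2a^2)r+a^2(\frac12-a)}{r^2(r+1)^2(r+a)^2}.
\]
The three coefficients in the numerator are non-negative when $\frac{3-\sqrt3}6\le a\le\frac12$. For these $a$ we get $F_a\le0$ on $(0,\infty)$, and so $\norm{\bm{L}}_{L^2(M_\gamma,\mu_{1+a(\gamma-2)})}=\sqrt\Lambda$ for every $\gamma>1$.
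\hfill$\lozenge$
\end{remark}

\section{Polygamma inequalities and monotonicity}\label{S:mono}

The two remaining theorems depend on the derivative $F_a'(r)=\Phi(r,1-a)-1$. Let
\[
\varphi_a(t)=\frac{te^{-at}}{1-e^{-t}}.
\]
Then $\varphi_a(0)=1$ and $\varphi_a'(0)=\frac12-a$, while $\varphi_a$, $\varphi_a'$ and $\varphi_a''$ are $O(te^{-at})$ as $t\to\infty$. By \eqref{E:trigamma}, $\psi'(r+a)$ is the Laplace transform of $\varphi_a$. Two integrations by parts therefore give, for $r>-a$,
\begin{equation}\label{E:laplace}
F_a(r)=\int_0^\infty e^{-rt}\varphi_a''(t)\,dt,\qquad
F_a'(r)=-\int_0^\infty te^{-rt}\varphi_a''(t)\,dt.
\end{equation}

\subsection{The polygamma inequalities}

\begin{lemma}\label{L:convex}
If $a\le0$ or $a\ge1$, then $F_a'(r)<0$ for all $r>-a$.
\end{lemma}

\begin{proof}
The function $\varphi_1(t)=t/(e^t-1)$ is positive and decreasing, and $\varphi_0(t)=\varphi_1(-t)$ is positive and increasing. Both differ from $\frac t2\coth\frac t2$ by a linear function. Hence, for $t>0$,
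\[
\varphi_0''(t)=\varphi_1''(t)=\frac{\frac t2\coth\frac t2-1}{2\sinh^2\frac t2}>0.
\]
Write $\varphi_a=e^{-at}\varphi_0$ if $a\le0$, and $\varphi_a=e^{-(a-1)t}\varphi_1$ if $a\ge1$. In each case the two factors are positive, convex and monotone in the same direction. The Leibniz rule gives $\varphi_a''>0$, and \eqref{E:laplace} finishes the proof.
\end{proof}

\begin{lemma}\label{L:sign}
Let $F=F_{1/3}$ and $n\ge\frac23$. Then $F'(n)>0$, and $F(r)-F(n)$ has the same sign as $r-n$ for every $r>0$.
\end{lemma}

\begin{proof}
Differentiating $\varphi(t):=\varphi_{1/3}(t)=te^{2t/3}/(e^t-1)$ twice, we obtain
\[
\varphi''(t)=\frac{e^{2t/3}N(t)}{9(e^t-1)^3},\qquad N(t)=(t-6)e^{2t}+(13t-6)e^t+4t+12.
\]
The Taylor series of $N$ is $\sum_{m\ge3}c_mt^m/m!$, where $c_m=2^{m-1}(m-12)+13m-6$. Clearly $c_m>0$ for $m\ge12$, while $c_3,\dots,c_{11}$ are
\[
-3,\ -18,\ -53,\ -120,\ -235,\ -414,\ -657,\ -900,\ -887.
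\]
Termwise, then, $t^{-12}N(t)$ increases strictly on $(0,\infty)$, from $-\infty$ to $\infty$. So there is a $t_0>0$ such that $\varphi''(t)$ has the sign of $t-t_0$. By \eqref{E:laplace},
\[
\frac{d}{dr}\big(e^{rt_0}F'(r)\big)=\int_0^\infty t(t-t_0)\varphi''(t)\,e^{-r(t-t_0)}\,dt>0,\qquad r>-\tfrac13.
\]
Thus $F'$ has at most one zero. Now $F'(0)=-1$, and $\psi'(1)=\pi^2/6$ gives
\[
F(\tfrac23)-F(0)=\tfrac2{27}(\pi^2-9)>0.
\]
Hence there is an $r_0\in(0,\frac23)$ with $F'<0$ on $[0,r_0)$ and $F'>0$ on $(r_0,\infty)$. This proves that $F'(n)>0$, and it proves the second assertion for $r\ge r_0$. For $0<r<r_0$ we have $F(r)<F(0)<F(\frac23)\le F(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
Take $a=1-q$, so that $\Phi(r,q)=1+F_a'(r)$. Part $(a)$ follows from Lemma~\ref{L:convex}, even for $r>q-1$. Part $(b)$ is the first assertion of Lemma~\ref{L:sign}.
\end{proof}

\subsection{Monotonicity of the symbol function}

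\begin{proof}[Proof of Theorem~\ref{T:mono}]
Part $(a)$ is immediate from \eqref{E:heis}. In part $(b)$ we have $\beta>0$ and $a\notin(0,1)$. By Lemma~\ref{L:convex}, $F_a(ns)$ is strictly decreasing in $k$ for each $s\in[1-\beta,1+\beta]$, so \eqref{E:formula} gives the claim.

For $(c)$, let $a=\frac13$ and $F=F_{1/3}$, and regard $k\ge0$ as a real variable. Then $n\ge\frac23$. From \eqref{E:Jsym} and $x+y=2$,
\[
\frac{\partial}{\partial k}\log J
=\sum_{z\in\{x,y\}}z\big(\psi(nz+a)-\psi(n+a)-\log z\big)
=\frac1n\sum_{z\in\{x,y\}}z\int_1^z\frac{F(ns)+\frac16}{s^2}\,ds.
\]
Since $\sum_z z\int_1^zs^{-2}\,ds=\sum_z(z-1)=0$, the constant $\frac16$ may be replaced by any other. Therefore
\[
\frac{\partial}{\partial k}\log J=\frac1n\sum_{z\in\{x,y\}}z\int_1^z\frac{F(ns)-F(n)}{s^2}\,ds.
\]
By Lemma~\ref{L:sign} the integrand has the sign of $s-1$, so both oriented integrals are positive.
\end{proof}

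\begin{remark}
The last step uses Lemma~\ref{L:sign} at arbitrarily small $r=ns$, because $x\to0$ as $\gamma\to\infty$. For small $r$ the inequality $\Phi(r,\frac23)>1$ is false, since $\Phi(0,\frac23)=0$. The reduction of Theorem~\ref{T:mono} to Theorem~\ref{T:poly} in Section~3.3 of the arXiv version of \cite{ES} does not address this range. It compares a derivative at $x\in(1,2)$ and at $2-x\in(0,1)$, but establishes its monotonicity only on $(1,2)$. Lemma~\ref{L:convex} and the second assertion of Lemma~\ref{L:sign} supply the information needed there.
\hfill$\lozenge$
\end{remark}

\end{document}
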